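\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\allowdisplaybreaks

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\vac}{\mathbf 1}
\newcommand{\bd}{\mathbf d}
\newcommand{\VQ}{V_{Q,\hbar}(\ell,0)}
\newcommand{\VL}{V_{\fL}(\ell,0)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title[Quantum vertex algebras and quivers]{Quantum vertex algebras associated to quantum toroidal algebras of quivers, and their classical limits}
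\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we attach an $\hbar$-adic quantum vertex algebra to the quantum toroidal algebra of any finite connected quiver, for arbitrary nonzero complex parameters on the arrows and any complex level. Its equivariant $\phi$-coordinated quasi modules are shown to be exactly the restricted modules of that level. This covers quantum toroidal $\mathfrak{gl}_N$ for all $N\ge1$ and all $p\in\C^\times$, whereas Chen, Huang, Kong and Tan treated $N\ge3$ with $p$ not a root of unity. When no loop has parameter $1$, we also prove a Poincar\'e--Birkhoff--Witt theorem: the classical limit is the enveloping vertex algebra, at the given level, of an explicit Lie conformal subalgebra of a lattice vertex algebra. In particular, their surjection from the universal affine vertex algebra of $\mathfrak{sl}_\infty$ onto the classical limit is an isomorphism at every level.
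\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the relation between restricted representations of quantum toroidal algebras and quantum vertex algebras. We establish this relation for arbitrary quivers, and we determine the classical limits of the quantum vertex algebras that occur.

\subsection{Quantum toroidal algebras of quivers}
Quantum toroidal $\mathfrak{gl}_N$ (\cite{GKV,VV}) depends on $q=e^\hbar$ and on a second parameter $p$. Its relations take a different shape for $N=2$ and for $N=1$, the case of the Ding--Iohara--Miki algebra (see \cite{FJMM}). All these algebras are attached to cyclic quivers. For an arbitrary quiver $Q$ with a parameter on each arrow, Negu\c{t}, Sala and Schiffmann (\cite{NSS}) defined a quantum loop group by quadratic and cubic relations, the latter encoding the wheel conditions of a shuffle algebra. We work with its $\hbar$-adic, centrally extended form $\U_Q$.

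\subsection{Quantum vertex algebras and their classical limits}
We use the $\hbar$-adic quantum vertex algebras of Etingof--Kazhdan and Li (\cite{EK,Li2}), and the equivariant $\phi$-coordinated quasi modules of \cite{Li3,Li4,JKLT1}. Kong described in these terms the restricted modules for the quantum affinizations of Kac--Moody algebras (\cite{K1}), and recently those for the twisted quantum affinizations (\cite{K3}), where the acting group is finite cyclic. A variant of the Ding--Iohara algebras was studied in \cite{LTW}.

The work closest to ours is that of Chen, Huang, Kong and Tan (\cite{CHKT}). For $N\ge3$ and $p$ not a root of unity, they constructed a quantum vertex algebra $V_{\widehat{\mathfrak{sl}}_\infty,\hbar}(\ell,0)$ whose $\Z$-equivariant $\phi$-coordinated quasi modules are the restricted modules of level $\ell$ for quantum toroidal $\mathfrak{gl}_N$. They also obtained a surjection
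\begin{equation}\label{eq:surj}
V_{\widehat{\mathfrak{sl}}_\infty}(\ell,0)\longrightarrow
V_{\widehat{\mathfrak{sl}}_\infty,\hbar}(\ell,0)/\hbar V_{\widehat{\mathfrak{sl}}_\infty,\hbar}(\ell,0).
\end{equation}
This bounds the size of their algebra from above only. The algebra is defined by generators and relations followed by the removal of $\hbar$-torsion, so it could a priori be much smaller than the affine vertex algebra. For the algebras of \cite{K1}, the classical limit of the integrable quotient is known in finite type at positive integral level. To our knowledge, the classical limit of the universal algebra at an arbitrary level has not been determined in these Drinfeld type presentations.

\subsection{Outline and main result}
Fix a finite connected quiver $Q$, with loops and multiple arrows allowed, and a number $p_e\in\C^\times$ for each arrow $e$. These data determine a covering graph $J$ of $Q$ with deck group $\Gamma\subset\C^\times$. Let $\Lambda=\bigoplus_{a\in J}\Z\alpha_a$ be the root lattice of $J$, and let $\fL$ be the Lie conformal algebra generated by the vectors $e^{\pm\alpha_a}$ in the lattice vertex algebra $V_\Lambda$. Write $\VL$ for the enveloping vertex algebra of $\fL$ at level $\ell$.

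\begin{thm}\label{thm:intro}
For every $\ell\in\C$ there is an $\hbar$-adic quantum $\Gamma$-vertex algebra $\VQ$, given by generators and relations, with the following properties.
\begin{enumerate}
\item[(a)] Its equivariant $\phi$-coordinated quasi modules form a category isomorphic to that of restricted $\U_Q$-modules of level $\ell$.
\item[(b)] If $p_e\ne1$ for every loop $e$, then $\VQ/\hbar\VQ\cong\VL$.
\end{enumerate}
\end{thm}

For quantum toroidal $\mathfrak{gl}_N$, part (a) removes both hypotheses from the main theorem of \cite{CHKT}. Part (b) shows that \eqref{eq:surj} is an isomorphism, and that a toroidal vertex algebra replaces $V_{\widehat{\mathfrak{sl}}_\infty}(\ell,0)$ when $p$ is a root of unity (Corollary \ref{cor:glN}). Among these algebras, only the case $(N,p)=(1,1)$ is excluded from (b). For loops with parameter $1$ we prove nothing about the size of $\VQ$. When $J$ is a finite simple graph, (a) overlaps with \cite{K1,K3}.

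Section 2 rewrites restricted $\U_Q$-modules in terms of currents indexed by $J$, following the pattern of \cite{K1,CHKT}. Section 3 constructs $\VQ$ and proves (b). The lower bound comes from free field realizations at the levels $k\in\Z_+$ and polynomial interpolation in $k$. Tensor products of vertex representations were used for a similar purpose in \cite{GRW}. For the upper bound we show that the free fields realize every power series satisfying the wheel conditions. This uses the filtration method of Feigin and Stoyanovsky (\cite{FS}), whose quantum version is a known tool for shuffle algebras and their integral forms (see \cite{FHHSY,JN1}). Section 4 proves (a).

We write $\N$ and $\Z_+$ for the nonnegative and the positive integers, and put
\[
q=e^\hbar,\qquad \kappa=q-q^{-1},\qquad \delta(z)=\sum_{n\in\Z}z^n .
\]
For $f(x)\in\C(x)[[\hbar]]$, the symbol $f(w/z)$ means the expansion in ascending powers of $w/z$. We put
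\[
f[u]=f(e^{-u})\in\C((u))[[\hbar]],
\]
and expand $f[u-v]$ in nonnegative powers of $v$. The sign $\doteq$ means equality up to an invertible power series in $\hbar$ and the variables present.

For a module $W$ let $\E^{(k)}(W)=\Hom(W,W((z_1,\dots,z_k)))$ and $\E(W)=\E^{(1)}(W)$. If $W=W_0[[\hbar]]$ is topologically free, let $\E_\hbar^{(k)}(W)=\varprojlim\E^{(k)}(W/\hbar^nW)$, all maps being $\C[[\hbar]]$-linear. This module is again topologically free. Elements of these spaces are called \emph{regular series}, or \emph{fields} if $k=1$. A regular series $A(z,w)$ is determined by $A(we^u,w)$. For $\gamma\in\C^\times$,
\begin{equation}\label{eq:div}
(z-\gamma w)^n\text{ divides }A\text{ among regular series}\iff u^n\text{ divides }A(\gamma we^u,w).
\end{equation}
Both facts are seen on the homogeneous components of $A$ applied to a vector, which are Laurent polynomials.

\section{Quantum toroidal algebras of quivers}

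In this section, we define $\U_Q$ and the covering graph $J$, and we describe restricted modules by currents indexed by $J$.

\subsection{The algebra $\U_Q$}
Let $I$ be the vertex set of $Q$, and $Q(i,j)$ the set of arrows from $i$ to $j$. For each arrow $e$ add a reversed arrow $e^*$ with $p_{e^*}=p_e^{-1}$, and let $\bar Q(i,j)$ be the enlarged set of arrows from $i$ to $j$. Put
\begin{align*}
\zeta^\pm_{ij}(x)&=\Big(\frac{1-q^{\pm2}x}{1-x}\Big)^{\delta_{ij}}
\prod_{e\in Q(i,j)}(1-q^{\mp1}p_ex)\prod_{e\in Q(j,i)}(q^{\mp1}-p_ex^{-1}),\\
g_{ij}(x)&=\Big(\frac{q^2-x}{1-q^2x}\Big)^{\delta_{ij}}
\prod_{e\in\bar Q(i,j)}\frac{q^{-1}-p_ex}{1-q^{-1}p_ex},
\qquad P_{ij}(x)=\prod_{e\in\bar Q(i,j)}(1-p_ex),
\end{align*}
and $\zeta_{ij}=\zeta^+_{ij}$. Comparing factors gives
\begin{equation}\label{eq:zg}
g_{ij}(x)=\frac{\zeta_{ji}(x^{-1})}{\zeta_{ij}(x)}=g_{ji}(x^{-1})^{-1},\qquad
\zeta^-_{ij}(x)=g_{ij}(0)^{-1}g_{ij}(x)\zeta_{ij}(x).
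\end{equation}

\begin{dfn}
The algebra $\U_Q$ is topologically generated over $\C[[\hbar]]$ by a central element $c$ and elements $h_i(n),x_i^\pm(n)$ for $i\in I$, $n\in\Z$. To state the relations, put
\begin{gather*}
\phi_i^\pm(z)=q^{\pm h_i(0)}\exp\Big(\pm\kappa\sum_{\pm n>0}h_i(n)z^{-n}\Big),\qquad
x_i^\pm(z)=\sum_{n\in\Z}x_i^\pm(n)z^{-n},\\
X^\pm_{i_1\dots i_k}(z_1,\dots,z_k)=\prod_{r<s}\zeta^\pm_{i_ri_s}(z_s/z_r)\cdot x^\pm_{i_1}(z_1)\cdots x^\pm_{i_k}(z_k).
\end{gather*}
We impose, for all $i,j\in I$,
\begin{align*}
&[\phi_i^\pm(z),\phi_j^\pm(w)]=0,\tag{Q1}\\
&\phi_i^+(z)\phi_j^-(w)=g_{ij}(q^cw/z)^{-1}g_{ij}(q^{-c}w/z)\,\phi_j^-(w)\phi_i^+(z),\tag{Q2}\\
&\phi_i^+(z)x_j^\pm(w)=g_{ij}(q^{\mp c/2}w/z)^{\pm1}x_j^\pm(w)\phi_i^+(z),\tag{Q3}\\
&\phi_i^-(z)x_j^\pm(w)=g_{ji}(q^{\mp c/2}z/w)^{\mp1}x_j^\pm(w)\phi_i^-(z),\tag{Q4}\\
&[x_i^+(z),x_j^-(w)]=\frac{\delta_{ij}}{\kappa}
\big(\phi_i^+(q^{c/2}w)\delta(q^cw/z)-\phi_i^-(q^{-c/2}w)\delta(q^{-c}w/z)\big),\tag{Q5}\\
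&(z-w)^{\delta_{ij}}X^\pm_{ij}(z,w)=(z-w)^{\delta_{ij}}X^\pm_{ji}(w,z),\tag{Q6}\\
&\frac{D}{z_1-z_2}\Big(\frac{X^\pm_{iij}(z_1',z_2',w)}{P_2}-\frac{X^\pm_{jii}(w,z_1',z_2')}{P_1}
-\frac{P_1-P_2}{P_1P_2}X^\pm_{iji}(z_2',w,z_1')\Big)=0.\tag{Q7}
\end{align*}
Here $z_1'=q^{\pm1}z_1$, $z_2'=q^{\mp1}z_2$, $P_r=P_{ij}(w/z_r)$, and
$D=(z_1'-z_2')\big((z_1'-w)(z_2'-w)\big)^{\delta_{ij}}$.
In each term of (Q6) and (Q7) the rational factors multiply to a Laurent polynomial, and this polynomial is what is meant.
\end{dfn}

The relation (Q7) is a form of the cubic relations of \cite{NSS} that allows repeated parameters.

\begin{dfn}
A $\U_Q$-module $W$ is \emph{restricted of level $\ell$} if it is topologically free, all $\phi_i^\pm(z)$ and $x_i^\pm(z)$ are fields on $W$, and $c$ acts by $\ell$.
\end{dfn}

\begin{lem}\label{lem:wheel}
Let $x_i^\pm(z)$ be fields on a topologically free module. Then \textup{(Q6)} is equivalent to $X^\pm_{ij}(z,w)=X^\pm_{ji}(w,z)$. If it holds, each $X^\pm_{i_1\dots i_k}$ is regular and is invariant under simultaneous permutations of indices and variables. In that case \textup{(Q7)} holds if and only if $P_{ij}(w/z)$ divides $X^\pm_{iij}(qz,q^{-1}z,w)$ among regular series.
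\end{lem}

\begin{proof}
If (Q6) holds, its two sides are regular. For $i=j$ they are also skew-symmetric, hence equal to $z-w$ times a symmetric regular series. This gives the first assertion and the invariance. Each variable can therefore be moved to the last position, where its exponents are bounded below. Regularity follows.

Let $A(z)$ and $B(z)$ be the expansions of $P_{ij}(w/z)^{-1}$ in $w/z$ and in $z/w$. Put $X=X^\pm_{iij}(z_1',z_2',w)$. The left side of (Q7) is $\Delta DX$, where
\[
\Delta=(z_1-z_2)^{-1}\big(A(z_2)-B(z_1)\big)-\frac{P_1-P_2}{z_1-z_2}A(z_2)B(z_1)
\]
and $(z_1-z_2)^{-1}$ is expanded in $z_2/z_1$. The product exists because $\Delta$ is homogeneous. We have $(z_1-z_2)\Delta=0$. The last term of $\Delta$ has no negative powers of $z_1$, so $\Res_{z_1}\Delta=A(z_2)-B(z_2)$. Hence
\[
\Delta=z_1^{-1}\delta(z_2/z_1)\big(A(z_2)-B(z_2)\big).
\]
Thus (Q7) says that $A(z)-B(z)$ annihilates $(DX)|_{z_1=z_2=z}$, that is, $P_{ij}(w/z)$ divides this series. At $z_1=z_2=\gamma we^u$, the factor $D$ is a power of $w$ times a power series in $u$ whose constant term is a nonzero element of $\C[[\hbar]]$. By \eqref{eq:div} and torsion-freeness, $D$ may be omitted.
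\end{proof}

\subsection{The covering graph}
Form the graph on $I\times\C^\times$ with an edge between $(i,t)$ and $(j,p_et)$ for each $e\in Q(i,j)$ and $t\in\C^\times$. The group $\C^\times$ acts on it through the second coordinate. Fix a connected component, with vertex set $J$, and let $\Gamma\subset\C^\times$ be its stabilizer. The set $J$ is countable, and each fibre of $J\to I$ is a single free $\Gamma$-orbit.

With $c$ regarded as an indeterminate, put
\begin{gather*}
\lambda_{ij}(x)=\kappa^{-1}\log g_{ij}(x),\qquad
\mu_{ij}(x)=\kappa^{-1}\big(\lambda_{ij}(x)-\lambda_{ij}(q^{-2c}x)\big),\\
\theta_{ij}(x)=\big((1-x)(1-q^{-2c}x)\big)^{\delta_{ij}}.
\end{gather*}
For $a=(i,t)$ and $b=(j,t')$ in $J$, and for $f$ any of $P,\zeta,g,\lambda,\mu,\theta$, put $f_{ab}(x)=f_{ij}(tx/t')$. Then
\begin{equation}\label{eq:shift}
f_{\gamma a,b}(x)=f_{ab}(\gamma x)=f_{a,\gamma^{-1}b}(x)\qquad(\gamma\in\Gamma).
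\end{equation}
Let $\C_\Gamma[x]$ be the set of nonzero polynomials with all roots in $\Gamma$, and let $\mathcal K$ be the localization of $\C[x^{\pm1}]$ at this set. All the $f_{ab}$ belong to $\mathcal K[c][[\hbar]]$, and $\zeta_{ab},g_{ab},\theta_{ab}$ are invertible there.

Let $n_{ab}$ be the order of vanishing of $P_{ab}$ at $x=1$. For $a\ne b$ it is the number of edges between $a$ and $b$. We have $n_{aa}=0$ for all $a$ exactly when $p_e\neq1$ for all loops $e$. In this case we say that $J$ \emph{has no loops}.

\begin{exa}\label{exa:cyclic}
Let $I=\Z/N\Z$ with $N\ge1$, with one arrow $i\to i+1$ of parameter $p$ for each $i$. Then $\U_Q$ is quantum toroidal $\mathfrak{gl}_N$ with $(q_1,q_2,q_3)=(pq^{-1},q^2,p^{-1}q^{-1})$ in the notation of \cite{FJMM}, the Serre relations being taken in the form (Q7). For $N\ge3$ it has the same restricted modules as the algebra $\mathcal E_N$ of \cite{CHKT}. Indeed, only the cubic relations differ, and by \cite[Proposition 2.7]{CHKT} those of $\mathcal E_N$ also amount to the divisibility in Lemma \ref{lem:wheel}.

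We may take $J=\{(a\bmod N,p^a)\mid a\in\Z\}$, and then $\Gamma$ is generated by $p^N$. If $p$ is not a root of unity, $J$ is the line $\Z$. If $p^N$ has finite order $M$, then $J$ is a cycle with $NM$ vertices.
\end{exa}

\subsection{Restricted $\U_Q$-modules of level $\ell$}
Set $c=\ell$. For a field $\psi(z)$ write $\psi=\psi^++\psi^-$. Here $\psi^+$ contains the negative powers of $z$, $\psi^-$ contains the positive powers, and each contains half of the constant term. The formulas
\begin{equation}\label{eq:change}
\begin{aligned}
e^{\kappa\psi_i^+(z)}&=\phi_i^+(q^{-\ell/2}z),& y_i^+(z)&=x_i^+(z),\\
e^{-\kappa\psi_i^-(z)}&=\phi_i^-(q^{-3\ell/2}z),\qquad& y_i^-(z)&=x_i^-(q^{-\ell}z)e^{-\kappa\psi_i^+(z)}
\end{aligned}
\end{equation}
give a bijection between families of fields $(\phi_i^\pm,x_i^\pm)$ of the above form and families of fields $(\psi_i,y_i^\pm)$. This change of variables is essentially that of \cite{K1,CHKT}. For $a=(i,t)\in J$ put $\psi_a(z)=\psi_i(z/t)$ and $y_a^\pm(z)=y_i^\pm(z/t)$. The resulting families are exactly those with
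\begin{equation}\label{eq:equiv}
\psi_{\gamma a}(z)=\psi_a(\gamma^{-1}z),\qquad y^\pm_{\gamma a}(z)=y^\pm_a(\gamma^{-1}z)\qquad(\gamma\in\Gamma).
\end{equation}
Write $\mathcal Y^\pm_{a_1\dots a_k}(z_1,\dots,z_k)=\prod_{r<s}\zeta_{a_ra_s}(z_s/z_r)\cdot y^\pm_{a_1}(z_1)\cdots y^\pm_{a_k}(z_k)$.

\begin{prp}\label{prp:R}
A restricted $\U_Q$-module of level $\ell$ is the same as a topologically free module with fields $\psi_a(z),y_a^\pm(z)$ $(a\in J)$ that satisfy \eqref{eq:equiv} and
\begin{align*}
&\psi_a(z)\psi_b(w)-\mu_{ab}(w/z)=\psi_b(w)\psi_a(z)-\mu_{ba}(z/w),\tag{R1}\\
&\big(\psi_a(z)\mp\lambda_{ab}(w/z)\big)y_b^\pm(w)=y_b^\pm(w)\big(\psi_a(z)\pm\lambda_{ba}(q^{-2\ell}z/w)\big),\tag{R2}\\
&\zeta_{ab}(w/z)y_a^\pm(z)y_b^\pm(w)=\zeta_{ba}(z/w)y_b^\pm(w)y_a^\pm(z),\tag{R3}\\
&\theta_{ab}(w/z)y_a^+(z)y_b^-(w)=\theta_{ab}(w/z)g_{ba}(z/w)y_b^-(w)y_a^+(z),\tag{R4}\\
&y_a^+(z)y_a^-(w)-g_{aa}(z/w)y_a^-(w)y_a^+(z)\tag{R5}\\
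&\qquad=\kappa^{-1}\big(\delta(w/z)-e^{-\kappa\psi_a^-(w)}e^{-\kappa\psi_a^+(w)}\delta(q^{-2\ell}w/z)\big),\\
&\mathcal Y^\pm_{aab}(qwe^u,q^{-1}we^u,w)\equiv0\pmod{u^{n_{ab}}}.\tag{R6}
\end{align*}
\end{prp}

\begin{proof}
Taking logarithms, we find that (Q1)--(Q4) are equivalent to
\begin{align*}
[\psi_i^\pm(z),\psi_j^\pm(w)]&=0,&
[\psi_i^+(z),y_j^\pm(w)]&=\pm\lambda_{ij}(w/z)y_j^\pm(w),\\
[\psi_i^+(z),\psi_j^-(w)]&=\mu_{ij}(w/z),&
[\psi_i^-(z),y_j^\pm(w)]&=\pm\lambda_{ji}(q^{-2\ell}z/w)y_j^\pm(w).
\end{align*}
In the last formula the two factors of $y_j^-$ contribute $-\lambda_{ji}(z/w)$ and $\kappa\mu_{ji}(z/w)$. Since $\mu_{ij}(0)=0$ and $\lambda_{ij}(0)=\lambda_{ji}(0)$, these four formulas are equivalent to (R1) and (R2). Assume them from now on.

Multiply (Q5), with $w$ replaced by $q^{-\ell}w$, on the right by $e^{-\kappa\psi_j^+(w)}$. For $i\ne j$ the result is (R4). For $i=j$ it is (R5), which implies (R4). By \eqref{eq:zg}, up to a power of $q$ we have
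\[
X^-_{i_1\dots i_k}(q^{-\ell}z_1,\dots,q^{-\ell}z_k)
=\mathcal Y^-_{i_1\dots i_k}(z_1,\dots,z_k)\prod_re^{\kappa\psi^+_{i_r}(z_r)}.
\]
Modulo any power of $\hbar$, the last factor and its inverse send vectors to Laurent polynomials. So Lemma \ref{lem:wheel} and \eqref{eq:div} turn (Q6) and (Q7) into (R3) and (R6).
\end{proof}

\section{Quantum vertex algebras associated to the covering graph}

In this section, we construct $\VQ$, realize it by free fields at positive integral levels, and compute its classical limit.

\subsection{$\hbar$-adic quantum vertex algebras}
We use the definitions of \cite{Li2}, with associativity in the form given in \cite[Section 2]{JKLT3}.

\begin{dfn}
A \emph{nonlocal vertex algebra} over a commutative $\C$-algebra $R$ is an $R$-module $K$ with a vector $\vac$ and an $R$-linear map $K\to\E(K)$, $\xi\mapsto Y(\xi,u)=\sum_n\xi_nu^{-n-1}$. We require $Y(\vac,u)=1$ and $Y(\xi,u)\vac\in\xi+uK[[u]]$. For all $\xi,\xi'$ we also require a $k\in\N$ such that $(u-v)^kY(\xi,u)Y(\xi',v)$ is regular and becomes $u_0^kY(Y(\xi,u_0)\xi',v)$ at $u=v+u_0$.

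An \emph{$\hbar$-adic nonlocal vertex algebra} is a topologically free module $K$ with $\vac$ and $Y\colon K\to\E_\hbar(K)$ inducing such a structure on every $K/\hbar^nK$.
\end{dfn}

We write $\partial\xi=\xi_{-2}\vac$ and $Y(u)(\xi\otimes\xi')=Y(\xi,u)\xi'$. The notation $A\sim B$ means that, modulo each power of $\hbar$, the difference $A-B$ is killed by a power of $u-v$.

\begin{dfn}
An $\hbar$-adic nonlocal vertex algebra $K$ is \emph{quantum} if it carries a map $S(u)\colon K\widehat\otimes K\to K\widehat\otimes K\widehat\otimes\C((u))[[\hbar]]$ with
\begin{gather*}
S(u)(\vac\otimes\xi)=\vac\otimes\xi,\qquad [\partial\otimes1,S(u)]=-S'(u),\qquad S^{21}(u)S(-u)=1,\\
S^{12}(u)S^{13}(u+v)S^{23}(v)=S^{23}(v)S^{13}(u+v)S^{12}(u),\\
S(u)(Y(v)\otimes1)=(Y(v)\otimes1)S^{23}(u)S^{13}(u+v)\qquad\text{(hexagon identity)},\\
Y(\xi,u)Y(\xi',v)\sim Y(v)(1\otimes Y(u))S(v-u)(\xi'\otimes\xi)\qquad\text{($S$-locality)}.
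\end{gather*}
A \emph{$\Gamma$-vertex algebra} of any of these kinds is one on which $\Gamma$ acts by automorphisms.
\end{dfn}

A set $U$ of fields on a vector space $W$ is \emph{compatible} if every product $A_1(u_1)\cdots A_k(u_k)$ of its elements becomes regular after multiplication by a power of $\prod_{r<s}(u_r-u_s)$.

\begin{thm}[{\cite{Li1,Li3}; see \cite[Section 2]{JKLT3}}]\label{thm:Li}
A compatible set $U$ generates a nonlocal vertex algebra $\la U\ra\subset\E(W)$ with vacuum $1_W$ and with
$Y(A(v),u_0)B(v)=u_0^{-k}\big((u-v)^kA(u)B(v)\big)|_{u=v+u_0}$ for large $k$.
\end{thm}

For $R$-linear fields we adjoin $R1_W$ to $U$, and obtain an algebra over $R$.

We also need the bicharacter construction of Borcherds (\cite{B}). For a set $A$, let
\[
H(A)=\C[e_\alpha^{\pm1},\ \partial^ne_\alpha\mid\alpha\in A,\ n\ge1],
\]
and write $h(u)=e^{u\partial}h$. This is a commutative and cocommutative Hopf algebra in which the series $e_\alpha(u)$ are group-like. A \emph{monomial} is a product $m=\prod_re_{\alpha_r}(v_r)^{\pm1}$. The coefficients of monomials span $H(A)$. Any invertible elements $f_{\alpha\alpha'}(u)\in\C((u))[[\hbar]]$ determine a bicharacter, multiplicative in each monomial argument, with
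\[
\la e_\alpha(v),e_{\alpha'}(v')\ra(u)=f_{\alpha\alpha'}(u+v-v').
\]
Define $Y(m,u)m'=\la m,m'\ra(u)\,m(u)m'$ on $H(A)[[\hbar]]$. Then
\begin{equation}\label{eq:wick}
Y(m,u)Y(m',v)=\la m,m'\ra(u-v)\,{:}m(u)m'(v){:}\,,
\end{equation}
where ${:}m(u)m'(v){:}$ sends $m''$ to $\la m,m''\ra(u)\la m',m''\ra(v)\,m(u)m'(v)m''$. This normally ordered product is regular and symmetric, and it becomes $Y(m(u_0)m',v)$ at $u=v+u_0$. So $H(A)[[\hbar]]$ is an $\hbar$-adic nonlocal vertex algebra.

\subsection{The quantum vertex algebra $\VQ$}
Let $R_n=\C[c,\hbar]/(\hbar^n)$, and let $K$ be a nonlocal vertex algebra over $R_n$ with elements $\psi_a,y_a^\pm$ $(a\in J)$. Abbreviate $Y(\xi,u)$ to $\xi[u]$. Let $\mu_a^0$ be the coefficient of $u^0$ in $\mu_{aa}[u]$, and put
\begin{gather*}
G_a(s)=\exp\big(s(\psi_a)_{-1}-\tfrac12s^2\mu_a^0\big)\vac,\\
Z^\pm_{a_1\dots a_k}(u_1,\dots,u_k)=\prod_{r<s}\zeta_{a_ra_s}[u_r-u_s]\cdot y^\pm_{a_1}[u_1]\cdots y^\pm_{a_k}[u_k]\vac.
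\end{gather*}
The power series $G_a(s)$ is characterized by
\begin{equation}\label{eq:ode}
G_a(0)=\vac,\qquad G_a'(s)=\big((\psi_a)_{-1}-s\mu_a^0\big)G_a(s).
\end{equation}

\begin{dfn}
The family $(\psi_a,y_a^\pm)$ is \emph{admissible} if, for all $a,b\in J$,
\begin{align*}
&\psi_a[u]\psi_b[v]-\mu_{ab}[u-v]=\psi_b[v]\psi_a[u]-\mu_{ba}[v-u],\tag{V1}\\
&\big(\psi_a[u]\mp\lambda_{ab}[u-v]\big)y_b^\pm[v]=y_b^\pm[v]\big(\psi_a[u]\pm\lambda_{ba}[v-u+2c\hbar]\big),\tag{V2}\\
&\zeta_{ab}[u-v]\,y_a^\pm[u]y_b^\pm[v]=\zeta_{ba}[v-u]\,y_b^\pm[v]y_a^\pm[u],\tag{V3}\\
&\theta_{ab}[u-v]\,y_a^+[u]y_b^-[v]=\theta_{ab}[u-v]g_{ba}[v-u]\,y_b^-[v]y_a^+[u],\tag{V4}\\
&\Sing_u y_a^+[u]y_a^-=\kappa^{-1}\big(u^{-1}\vac-(u+2c\hbar)^{-1}G_a(-\kappa)\big),\tag{V5}\\
&Z^\pm_{aab}(u+\hbar,u-\hbar,0)\equiv0\pmod{u^{n_{ab}}}.\tag{V6}
\end{align*}
A family in an $\hbar$-adic nonlocal vertex algebra is \emph{admissible of level $\ell$} if these relations hold with $c=\ell$.
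\end{dfn}

In (V5), and likewise in (R5), the factor $\kappa^{-1}$ is cancelled formally after the exponential is expanded. These relations therefore make sense modulo $\hbar^n$. By (V3), each $Z^\pm_{a_1\dots a_k}$ is invariant under simultaneous permutations of indices and variables. Hence it is a power series, and (V6) makes sense.

\begin{prp}\label{prp:univ}
\textup{(a)} There is a nonlocal vertex algebra $F_n$ over $R_n$, generated by an admissible family, which is initial among the algebras over $R_n$ with an admissible family.

\textup{(b)} There is an initial object $V=\VQ$ among $\hbar$-adic nonlocal vertex algebras with an admissible family of level $\ell$. Each $V/\hbar^nV$ is a quotient of $F_n(\ell)=F_n/(c-\ell)F_n$.

\textup{(c)} If $M$ is topologically free, every compatible system of $\C[\hbar]$-linear maps $F_n(\ell)\to M/\hbar^nM$ comes from a $\C[[\hbar]]$-linear map $V\to M$.
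\end{prp}

\begin{proof}
Let $W$ be the direct sum of representatives $K$ of the isomorphism classes of algebras generated by an admissible family. The generators define fields on $W$. By (V1)--(V4), two such fields can be interchanged after multiplication by a power of $u-v$, at the cost of power series coefficients and of terms with fewer fields. Any factor of a product can thus be moved to the right end, so these fields are compatible. Let $F_n$ be the algebra they generate by Theorem \ref{thm:Li}. Each element of $F_n$ restricts on each summand $K$ to a vertex operator of $K$. This gives homomorphisms $F_n\to K$ which are jointly injective. Hence the generators of $F_n$ are admissible, and (a) follows.

By (a) we have $F_{n+1}(\ell)/\hbar^nF_{n+1}(\ell)=F_n(\ell)$. So $F=\varprojlim F_n(\ell)$ is $\hbar$-adically complete, with $F/\hbar^nF=F_n(\ell)$. Let $\mathcal N$ be the intersection of the kernels of all $\C[[\hbar]]$-linear maps $F\to\C[[\hbar]]$. It is stable under all $\C[[\hbar]]$-linear endomorphisms of $F$, hence is a two-sided ideal. It is killed by every linear map to a topologically free module. The quotient $V=F/\mathcal N$ is torsion-free, separated and complete, hence topologically free. It has the properties (b) and (c).
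\end{proof}

By \eqref{eq:shift}, $\Gamma$ acts on $V$ through its action on the indices. The operator $S(u)$ will come from a coaction, as in \cite{JKLT2}. Let $H=H(J)[[\hbar]]$ carry the commutative vertex algebra structure given by the trivial bicharacter. Let $\beta$ be the bicharacter on $H$ with $\beta(e_a,e_b)(u)=g_{ab}[u]^{-1}$.

\begin{thm}\label{thm:qva}
The algebra $V=\VQ$ is an $\hbar$-adic quantum $\Gamma$-vertex algebra, and $V/\hbar V$ is a vertex algebra.
\end{thm}

\begin{proof}
The element $\eta_a=\kappa^{-1}\log\big(e_a/e_a(-2\ell\hbar)\big)$ of $H$ is primitive. In $V\widehat\otimes H$ consider
\[
y_a^\pm\otimes e_a^{\pm1},\qquad \psi_a\otimes1+\vac\otimes\eta_a .
\]
These satisfy (V1)--(V4) and (V6), because $H$ is commutative. They satisfy (V5), because $y_a^+[u]y_a^-$ acquires the factor $e_a(u)/e_a$, while $G_a(-\kappa)$ acquires the factor $e_a(-2\ell\hbar)/e_a$. We obtain a homomorphism $V\to V\widehat\otimes H$, written $\xi\mapsto\sum\xi_{(0)}\otimes\xi_{(1)}$. It is a coaction, as one checks on generators. Define
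\[
S(u)(\xi\otimes\xi')=\sum\xi_{(0)}\otimes\xi'_{(0)}\otimes\beta(\xi_{(1)},\xi'_{(1)})(u).
\]
This operator commutes with $\Gamma$. The vacuum, shift and hexagon identities hold since the coaction is a homomorphism and $\beta$ is a translation invariant bicharacter. The operators $S^{12},S^{13},S^{23}$ commute, since $H$ is cocommutative. Unitarity follows from $g_{ab}[u]g_{ba}[-u]=1$.

It remains to prove $S$-locality. We have
\[
\beta(e_b^{\pm1},\eta_a)(u)=\pm\big(\lambda_{ba}[u+2\ell\hbar]-\lambda_{ba}[u]\big),\qquad
\beta(\eta_b,\eta_a)(u)=\mu_{ab}[-u]-\mu_{ba}[u].
\]
So (V1)--(V4) give $S$-locality for the generators. Work modulo $\hbar^n$. Call a pair $(U,U')$ of subcomodules \emph{local} if $S$-locality holds for all $\xi\in U$ and $\xi'\in U'$. By unitarity this notion is symmetric.

Suppose that $(U,U')$ and $(U,U'')$ are local, and take $\xi\in U$, $\xi'\in U'$, $\xi''\in U''$. Multiply $\xi[u]\xi'[v']\xi''[v]$ by $\big((u-v')(u-v)(v'-v)\big)^k$ with $k$ large, move the first factor to the right end, and set $v'=v+u_0$. By the hexagon identity, $(u-v-u_0)^k(u-v)^k$ annihilates
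\[
Y(\xi,u)Y(Y(\xi',u_0)\xi'',v)-Y(v)(1\otimes Y(u))S(v-u)\big(Y(\xi',u_0)\xi''\otimes\xi\big).
\]
This is a Laurent series in $u_0$. By induction, each of its coefficients is killed by a power of $u-v$. Thus $U$ is local with the subcomodule spanned by all $\xi'_j\xi''$. Starting from the span of $\vac$ and the generators, and using symmetry, we get $S$-locality on all of $V$. Finally, $S(u)\equiv1$ modulo $\hbar$.
\end{proof}

Put $(\alpha_a,\alpha_b)=2\delta_{ab}-n_{ab}$. Modulo $\hbar$, the singular parts of $\lambda_{ab}[u]$ and $\mu_{ab}[u]$ are $(\alpha_a,\alpha_b)u^{-1}$ and $\ell(\alpha_a,\alpha_b)u^{-2}$. Also $\theta_{ab}[u]\doteq1$ for $a\ne b$. Hence in $\bar V=V/\hbar V$ we have
\begin{equation}\label{eq:ope}
\begin{gathered}
\Sing_u\psi_a[u]\psi_b=\ell(\alpha_a,\alpha_b)u^{-2}\vac,\qquad
\Sing_u\psi_a[u]y_b^\pm=\pm(\alpha_a,\alpha_b)u^{-1}y_b^\pm,\\
\Sing_uy_a^+[u]y_b^-=\delta_{ab}\big(\ell u^{-2}\vac+u^{-1}\psi_a\big).
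\end{gathered}
\end{equation}

\subsection{Free field realizations}
For the rest of Section 3, we assume that $J$ has no loops. The construction below is an additive form of the iterated Drinfeld coproduct of the vertex representations of \cite{FJ,S}; compare \cite{JKLT3,K2}.

Fix a total order on $J$, and put $s_\gamma(u)=e^{u/2}-\gamma e^{-u/2}$. For $a=(i,t)\le b=(j,t')$ and $\gamma=t/t'$, define
\[
\sigma_{ab}(u)=\big(s_\gamma(u+\hbar)s_\gamma(u-\hbar)\big)^{\delta_{ij}}\prod_{e\in\bar Q(i,j)}s_{p_e\gamma}(u)^{-1}.
\]
The function $\sigma_{aa}$ is even. For $a>b$ put $\sigma_{ab}(u)=\sigma_{ba}(-u)$. Then, for all $a,b$,
\begin{equation}\label{eq:sigma}
\sigma_{ab}(u)=\sigma_{ba}(-u),\qquad g_{ab}[u]=\sigma_{ab}(u+\hbar)/\sigma_{ab}(u-\hbar).
\end{equation}
Moreover, for $a\ne b$,
\begin{equation}\label{eq:local}
\sigma_{aa}(u)\doteq u^2-\hbar^2,\quad \sigma_{ab}(u)\doteq u^{-n_{ab}},\quad
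\zeta_{aa}[u]\doteq\frac{u-2\hbar}{u},\quad \zeta_{ab}[u]\doteq(u+\hbar)^{n_{ab}}.
\end{equation}
Since $\sigma_{aa}$ is even, there is an invertible $C_a\in\C[[\hbar]]$ such that
\begin{equation}\label{eq:C}
C_a\sigma_{aa}(u+\hbar)^{-1}\in\kappa^{-1}\big(u^{-1}-(u+2\hbar)^{-1}\big)+\C[[u,\hbar]].
\end{equation}

For $k\in\N$, let $H_k=H(J\times\{1,\dots,k\})[[\hbar]]$, with the vertex operators attached to
\[
\la e_{a,r},e_{b,s}\ra(u)=
\begin{cases}1&(r<s),\\ \sigma_{ab}(u+\hbar)&(r=s),\\ g_{ab}[u]&(r>s).\end{cases}
\]
We call the second index the \emph{colour}. Put
\[
M_{a,r}=e_{a,r}(2(r-1)\hbar)\prod_{s<r}\frac{e_{a,s}(2(s-1)\hbar)}{e_{a,s}(2s\hbar)},\qquad
E_{a,r}=\prod_{s\le r}\frac{e_{a,s}(2(s-r-1)\hbar)}{e_{a,s}(2(s-r)\hbar)}.
\]
Then $E_{a,0}=1$, and
\begin{equation}\label{eq:ME}
M_{a,r}(-2(r-1)\hbar)=e_{a,r}E_{a,r-1},\qquad M_{a,r}(-2r\hbar)=e_{a,r}E_{a,r}.
\end{equation}

\begin{prp}\label{prp:free}
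The following elements of $H_k$ form an admissible family of level $k$:
\[
y_a^+=C_a\sum_{r=1}^kM_{a,r},\qquad y_a^-=\sum_{r=1}^ke_{a,r}^{-1},\qquad \psi_a=-\kappa^{-1}\log E_{a,k}.
\]
\end{prp}

\begin{proof}
By \eqref{eq:sigma}, the products defining the following contractions telescope:
\begin{equation}\label{eq:table}
\begin{gathered}
\la M_{a,r},e_{b,s}\ra=\sigma_{ab}(u+(2r-1)\hbar)^{\delta_{rs}},\qquad
\la M_{a,r},M_{b,s}\ra=\la e_{a,s},e_{b,r}\ra,\\
\la E_{a,k},e_{b,s}\ra=g_{ab}[u]^{-1}.
\end{gathered}
\end{equation}
Let $\pi\colon H_k\to H$ forget the colours. Then $\pi M_{a,r}=e_a$ and $\pi E_{a,k}=e_a(-2k\hbar)/e_a$. For all monomials,
\begin{equation}\label{eq:reverse}
\la m',m\ra(-u)=\la m,m'\ra(u)\,\beta(\pi m,\pi m')(u),
\end{equation}
as one checks on the $e_{a,r}$. Consequently, if $\pi m=e_b^{\pm1}$, then
\begin{equation}\label{eq:psitable}
\la\psi_a,m\ra=\pm\lambda_{ab}[u],\qquad \la m,\psi_a\ra=\mp\lambda_{ba}[u+2k\hbar],\qquad
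\la\psi_a,\psi_b\ra=\mu_{ab}[u].
\end{equation}
As $\psi_a$ is primitive, both sides of (V1) equal the same normally ordered product, and likewise for (V2). We also get $\psi_a[u]e^{s\psi_a}=(\psi_a(u)+s\mu_{aa}[u])e^{s\psi_a}$. By \eqref{eq:ode}, $G_a(s)=e^{s\psi_a}$, and so $G_a(-\kappa)=E_{a,k}$.

By \eqref{eq:wick} and \eqref{eq:reverse}, the series $y_a^+[u]y_b^-[v]$ and $g_{ba}[v-u]y_b^-[v]y_a^+[u]$ differ only in how the contractions are expanded. These contractions are power series unless $a=b$ and the colours agree. By \eqref{eq:C} and \eqref{eq:ME}, the difference of the two series is
\[
\frac{\delta_{ab}}{\kappa}\sum_{r=1}^k(D_{r-1}-D_r)=\frac{\delta_{ab}}{\kappa}(D_0-D_k),\qquad
D_r=u^{-1}\delta\Big(\frac{v-2r\hbar}{u}\Big)Y(E_{a,r},v).
\]
Multiplying by $\theta_{ab}[u-v]$ gives (V4). Applying the identity to $\vac$, taking $\Sing_u$, and setting $v=0$ gives (V5).

In the same way, the two sides of (V3) for $y^-$ are the two expansions of
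$\sum_{r,s}\omega_{ab}^{rs}(u-v)\,{:}e_{a,r}^{-1}(u)e_{b,s}^{-1}(v){:}$, where
\begin{equation}\label{eq:omega}
\omega_{ab}^{rs}(u)=\omega_{ba}^{sr}(-u)=
\begin{cases}\zeta_{ab}[u]&(r<s),\\
\zeta_{ab}[u]\sigma_{ab}(u+\hbar)\doteq(u^2-4\hbar^2)^{\delta_{ab}}&(r=s),\\
\zeta_{ba}[-u]&(r>s).\end{cases}
\end{equation}
The only poles are simple poles at $u=0$, for $a=b$ and $r\neq s$. They cancel between $(r,s)$ and $(s,r)$. This proves (V3). Furthermore,
\begin{equation}\label{eq:Z}
Z^-_{a_1\dots a_n}(u_1,\dots,u_n)=\sum_{r_1,\dots,r_n}\ \prod_{s<t}\omega_{a_sa_t}^{r_sr_t}(u_s-u_t)\prod_se_{a_s,r_s}(u_s)^{-1}.
\end{equation}
After multiplication by the product of all $u_s-u_t$ with $s<t$ and $a_s=a_t$, each term is a power series. So \eqref{eq:Z} may be specialized term by term whenever this product stays nonzero.

For (V6) we may assume $a\neq b$. Put $(u_1,u_2,u_3)=(u+\hbar,u-\hbar,0)$. The factor $\omega_{aa}^{r_1r_2}(2\hbar)$ is zero unless $r_1>r_2$, in which case it is a unit of $\C[[\hbar]]$. If $r_1>r_2$, then $r_1>r_3$ or $r_2<r_3$. Accordingly $\omega_{ab}^{r_1r_3}(u+\hbar)$ or $\omega_{ab}^{r_2r_3}(u-\hbar)$ is divisible by $u^{n_{ab}}$.

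By \eqref{eq:table}, the same proofs of (V3) and (V6) apply to $y^+$, with the order of the colours reversed.
\end{proof}

Let $\bd=(d_a)_{a\in J}$ be a finitely supported family in $\N$. Take $d_a$ variables $u_{a,1},\dots,u_{a,d_a}$ of \emph{type} $a$, and write $Z^\pm_\bd$ for the series $Z^\pm$ in these variables. Let $\W_\bd$ consist of the power series $f$ in $\hbar$ and these variables that are symmetric in each type and satisfy the \emph{wheel conditions}
\[
(x-u_{b,1})^{n_{ab}}\ \text{ divides }\ f|_{u_{a,1}=x+\hbar,\ u_{a,2}=x-\hbar}\qquad(a\ne b,\ d_a\ge2,\ d_b\ge1).
\]
A \emph{functional} is a $\C[[\hbar]]$-linear map to $\C[[\hbar]]$. For any admissible family in an $\hbar$-adic algebra, and any functional $\chi$ on that algebra,
\begin{equation}\label{eq:inW}
\chi(Z^\pm_\bd)\in\W_\bd .
\end{equation}
To see this, move the three relevant variables to the last positions. Then use (V6) and $Z^\pm_{aab}(x+\hbar,x-\hbar,v)=e^{v\partial}Z^\pm_{aab}(x-v+\hbar,x-v-\hbar,0)$. The next result is a converse, valid without inverting $\hbar$.

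\begin{prp}\label{prp:key}
If $k\ge\max_ad_a$, every element of $\W_\bd$ equals $\chi(Z^-_\bd)$ for some functional $\chi$ on $H_k$.
\end{prp}

\begin{proof}
Let $\nu=(\nu^a)$, where $\nu^a$ is a partition of $d_a$. Call its parts \emph{strings}. A string $S$ has a type $a(S)$ and a length $|S|$. Let $\varphi_\nu$ be the map that substitutes, for each $S$, the values
\[
x_S,\ x_S+2\hbar,\ \dots,\ x_S+2(|S|-1)\hbar
\]
for $|S|$ of the variables of type $a(S)$. Write $\nu'\le\nu$ for the dominance order in every type. Let $\mathfrak S_\nu$ be the group permuting strings of equal type and length. For each unordered pair of distinct strings, labelled so that $|S|\ge|T|$, put
\[
\Pi_{S,T}=\begin{cases}
\displaystyle\prod_{t=0}^{|T|-1}\big(x_T-x_S+2(t+1)\hbar\big)\big(x_T-x_S-2(|S|-t)\hbar\big)&(a(S)=a(T)),\\[3ex]
\displaystyle\prod_{s=1}^{|S|-1}\prod_{t=0}^{|T|-1}\big(x_S-x_T+(2s-2t-1)\hbar\big)^{n_{a(S)a(T)}}&(a(S)\ne a(T)).
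\end{cases}
\]
Let $\Pi_\nu$ be the product of all the $\Pi_{S,T}$.

\smallskip
\emph{Step 1. If $f\in\W_\bd$ and $\varphi_{\nu'}(f)=0$ for all $\nu'>\nu$, then $\Pi_\nu$ divides $\varphi_\nu(f)$.}

Power series rings are factorial, and factors belonging to different pairs are coprime. So we may treat one pair at a time. If the types agree, the $2|T|$ linear factors are pairwise coprime. Where one of them vanishes, the values of $S$ and $T$ regroup into two strings, their union and their possibly empty intersection. The union is longer than $S$. There $\varphi_\nu(f)$ is a specialization of some $\varphi_{\nu'}(f)$ with $\nu'>\nu$, so it vanishes.

If the types are $a\ne b$, first substitute the values of $S$ only. By the wheel conditions, the result is divisible by the pairwise coprime elements $(x_S+(2s-1)\hbar-u_{b,t})^{n_{ab}}$ with $1\le s<|S|$. Now make the remaining substitutions.

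\smallskip
Grade $H_k$ by the degree in each $e_{a,r}$. Let $Z_\nu$ be the homogeneous component of $Z_\bd^-$ in which the number of variables of type $a$ and colour $r$ equals the number of strings of $\nu$ of type $a$ and length at least $r$. Put
\[
m_\nu=\prod_S\prod_{r=1}^{|S|}e_{a(S),r}\big(x_S+2(r-1)\hbar\big)^{-1}.
\]

\emph{Step 2. We have $\varphi_{\nu'}(Z_\nu)=0$ unless $\nu'\le\nu$. Moreover $\varphi_\nu(Z_\nu)=\omega_\nu m_\nu$, where $\omega_\nu\doteq\Pi_\nu$ is an $\mathfrak S_\nu$-invariant power series.}

By \eqref{eq:omega}, a term of \eqref{eq:Z} survives $\varphi_{\nu'}$ only if the colours increase strictly along each string. In each type, a surviving term of $Z_\nu$ thus gives a $0$--$1$ matrix whose row sums form $\nu'^a$ and whose column sums form the conjugate of $\nu^a$. Such a matrix exists only if $\nu'^a\le\nu^a$, and it is unique if $\nu'^a=\nu^a$ (\cite[I.6]{M}). So for $\nu'=\nu$ exactly one term survives, in which each $S$ has the colours $1,\dots,|S|$.

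This gives the stated form, with $\omega_\nu$ a product of values of the functions \eqref{eq:omega}. Let $\varepsilon$ be the counit of $H_k$. Then $\omega_\nu=\varphi_\nu(\varepsilon(Z_\nu))$, and $\varepsilon(Z_\nu)\in\W_\bd$ by \eqref{eq:inW}. So $\omega_\nu$ is an invariant power series, and $\Pi_\nu$ divides it by Step 1.

We now compute $\omega_\nu$ at $\hbar=0$, up to a unit, from \eqref{eq:local} and \eqref{eq:omega}. Two variables of one string at distance $2j\hbar$ contribute the nonzero constant $(j+1)/j$. Two strings with $|S|\ge|T|$ have $|T|$ colours in common. They contribute $(x_S-x_T)^{2|T|}$ if their types agree. If their types are $a\ne b$, they contribute $(x_S-x_T)^{n_{ab}(|S|-1)|T|}$. The total agrees with $\Pi_\nu$ at $\hbar=0$. Hence $\omega_\nu/\Pi_\nu$ is a unit.

\smallskip
\emph{Step 3. Every $\mathfrak S_\nu$-invariant power series in $\hbar$ and the $x_S$ equals $\chi(m_\nu)$ for some functional $\chi$.}

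After an automorphism of the $\C[[\hbar]]$-algebra $H_k$, we may replace $m_\nu$ by
\[
\prod_{a,r}\ \prod_{a(S)=a,\ |S|\ge r}e_{a,r}(x_S).
\]
Expand each inner product in monomial symmetric polynomials of its variables. The coefficients are distinct monomials in the independent generators $\partial^ne_{a,r}$, up to nonzero scalars. Hence we can obtain any formal $\C[[\hbar]]$-linear combination of products $\prod_{a,r}f_{a,r}$, where $f_{a,r}$ is a monomial symmetric polynomial in $\{x_S\mid a(S)=a,\ |S|\ge r\}$. These products span a graded algebra. Taking differences, we see that it contains the power sums of $\{x_S\mid a(S)=a,\ |S|=r\}$. So it contains all invariant polynomials.

\smallskip
To finish, refine dominance to a total order. If all strings of $\nu$ have length one, $\varphi_\nu$ is injective. Given $0\ne f\in\W_\bd$, there is therefore a largest $\nu$ with $\varphi_\nu(f)\neq0$. By Steps 1--3 there is a functional $\chi$, supported on the graded component containing $Z_\nu$, with $\chi(m_\nu)=\varphi_\nu(f)/\omega_\nu$. The element $f-\chi(Z^-_\bd)$ of $\W_\bd$ is killed by $\varphi_\nu$ and by all later $\varphi_{\nu'}$. Induction completes the proof.
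\end{proof}

\subsection{The classical limit}
Put $\epsilon_{ab}=1$ for $a\le b$, and $\epsilon_{ab}=(-1)^{n_{ab}}$ for $a>b$. The lattice vertex algebra $V_\Lambda$ is $H(J)$ with the bicharacter given by $\epsilon_{ab}u^{(\alpha_a,\alpha_b)}$. Here $e^{\pm\alpha_a}=e_a^{\pm1}$ and $\alpha_a=e_a^{-1}\partial e_a$. The lattice may be degenerate or of infinite rank.

Write $\bar H_k=H_k/\hbar H_k=\bar H_1^{\otimes k}$. Modulo $\hbar$ we have $\sigma_{ab}(u)=\epsilon_{ab}u^{(\alpha_a,\alpha_b)}e^{f_{ab}(u)}$ with $f_{ab}(u)=f_{ba}(-u)\in\C[[u]]$. Let $\beta_0$ be the bicharacter given by the $e^{f_{ab}/2}$. Then $m\mapsto\beta_0(m,m)(0)\,m$ is an isomorphism $V_\Lambda\to\bar H_1$, because
\[
\beta_0\big(m(u)m',m(u)m'\big)(0)=\beta_0(m,m)(0)\,\beta_0(m',m')(0)\,\beta_0(m,m')(u)^2 .
\]
Note that $C_a\equiv e^{f_{aa}(0)}$ modulo $\hbar$. After rescaling by a character of $\Lambda$, we may therefore identify $\bar H_1$ with $V_\Lambda$ so that $y_a^\pm=e^{\pm\alpha_a}$ and $\psi_a=\alpha_a$.

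Let $\fL\subset V_\Lambda$ be the Lie conformal subalgebra generated by the $e^{\pm\alpha_a}$. It contains the $\alpha_a$ and the vacuum vector. As an element of $\fL$, the vacuum vector is denoted by $c$. Let $V_\fL$ be the enveloping vertex algebra of $\fL$, and put $\VL=V_\fL/(c-\ell)$. If $c$ and an ordered set $\{\xi^i\}$ form a basis of $\fL$, then the ordered monomials
\begin{equation}\label{eq:PBW}
\xi^{i_1}_{-1}\cdots\xi^{i_d}_{-1}\vac\qquad(i_1\le\dots\le i_d)
\end{equation}
form a $\C[c]$-basis of $V_\fL$ and a $\C$-basis of $\VL$ (see \cite{DLM}). Let
\[
\Delta_k\colon V_\fL\to V_\Lambda^{\otimes k}=\bar H_k
\]
be the homomorphism sending each element of $\fL$ to the sum of its $k$ copies. It sends $c$ to $k$, and it sends $e^{\pm\alpha_a},\alpha_a$ to the reductions of the elements in Proposition \ref{prp:free}.

\begin{prp}\label{prp:lower}
For every $\ell\in\C$ there is a surjective vertex algebra homomorphism $\varpi\colon\bar V\to\VL$ with $y_a^\pm\mapsto e^{\pm\alpha_a}$ and $\psi_a\mapsto\alpha_a$.
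\end{prp}

\begin{proof}
Propositions \ref{prp:univ} and \ref{prp:free} give homomorphisms $\Phi_k\colon F_n\to H_k/\hbar^nH_k$ with $c\mapsto k$. For $k\ge d$, let $\tau_d\colon H_k\to H_d$ be the map of differential algebras that sets $e_{a,r}=1$ for $r>d$.

We claim that $\tau_d\Phi_k(\xi)$ is a polynomial function of $k\geq d$, for each $\xi\in F_n$. It suffices to take for $\xi$ a product of modes of generators applied to $\vac$. Then $\tau_d\Phi_k(\xi)$ is a sum over the colours of the factors $y^\pm$. Fix the factors whose colours are at most $d$, together with those colours, and fix the relative order of the remaining colours. Let $d<r_1<\dots<r_j\le k$ be the distinct remaining colours. By \eqref{eq:table}--\eqref{eq:psitable}, all contractions are polynomial in $r_1,\dots,r_j,k$ modulo $\hbar^n$. So are the images under $\tau_d$ of the elements $M_{a,r}$, $e_{a,r}^{-1}$ and $\psi_a$ that occur. Summing a polynomial over the chains $d<r_1<\dots<r_j\le k$ gives a polynomial in $k$. This proves the claim.

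Evaluation of these polynomials at $k=\ell$ kills $(c-\ell)F_n$. By Proposition \ref{prp:univ}(c), it yields $\C[[\hbar]]$-linear maps $V\to H_d$ for all $d$.

Let $\xi$ be a formal $\C$-linear combination of products of modes of generators applied to $\vac$, and suppose that $\xi$ vanishes in $\bar V$. Regard $\xi$ also as an element of $V_\fL$. Reducing the above maps modulo $\hbar$, we see that for every $d$ the polynomial $k\mapsto\tau_d\Delta_k(\xi)$ vanishes at $k=\ell$.

Suppose that $\xi$ is nonzero in $\VL$. Expand it in the basis \eqref{eq:PBW}, and let $d$ be the greatest length of a monomial whose coefficient is nonzero at $c=\ell$. Compose $\tau_d\Delta_k$ with the projection $V_\Lambda^{\otimes d}\to(V_\Lambda/\C\vac)^{\otimes d}$. The image of every monomial is polynomial in $k$, so the monomials of length greater than $d$ contribute nothing at $k=\ell$. Those of length less than $d$ go to zero. A monomial of length $d$ goes to the symmetrization of $\xi^{i_1}\otimes\dots\otimes\xi^{i_d}$, independently of $k$. These symmetrizations are linearly independent, which is a contradiction.

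Hence $\xi$ vanishes in $\VL$, and $\varpi$ is well defined as a linear map. It preserves $\vac$ and intertwines the generating fields, so it is a surjective homomorphism.
\end{proof}

\begin{thm}\label{thm:flat}
If $J$ has no loops, then for every $\ell\in\C$ the map
\[
\varpi\colon\VQ/\hbar\VQ\longrightarrow\VL
\]
is an isomorphism.
\end{thm}

\begin{proof}
Let $\bar V^\pm\subset\bar V$ be the subalgebra generated by the $y_a^\pm$. We first show that $\varpi$ is injective on it. Modulo $\hbar$ we have $\zeta_{ab}[u]\doteq u^{n_{ab}}$ for all $a,b$. By comparison of total degrees, each coefficient of $y^\pm_{a_1}[u_1]\cdots y^\pm_{a_k}[u_k]\vac$ is then a finite linear combination of coefficients of the reduction $\bar Z^\pm_\bd$. As $\VL$ is graded by $\Lambda$, it suffices to consider an element $L(\bar Z^\pm_\bd)\in\ker\varpi$, where $L$ is a finite linear combination of coefficient extractions.

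By \eqref{eq:PBW}, the subalgebra of $V_\fL$ generated by the $e^{\pm\alpha_a}$, with the sign fixed, embeds in $\VL$. So $L(\bar Z_\bd^\pm)$ vanishes when formed in $V_\fL$, and hence when formed in any $\bar H_k$. The automorphism $e_{a,r}\mapsto e_{a,r}^{-1}$ of $\bar H_k$ interchanges $y_a^+$ and $y_a^-$ up to scalars. Thus in either case $L(\bar Z^-_\bd)=0$ in $\bar H_k$. By Proposition \ref{prp:key}, $L$ kills the reduction of every element of $\W_\bd$. By \eqref{eq:inW}, the element $L(\bar Z_\bd^\pm)\in\bar V$ is killed by the reduction of every functional on $V$. Since $V$ is topologically free, this element is zero.

Let $\fM^\pm\subset\bar V^\pm$ be the Lie conformal subalgebra generated by the $y_a^\pm$, and let $\fM^0=\sum_a\C[\partial]\psi_a$. By \eqref{eq:ope} and induction on the length of iterated products, the space
\[
\fM=\fM^-+\fM^0+\fM^++\C\vac
\]
is stable under $\partial$ and under the nonnegative modes of all generators. So it is a Lie conformal subalgebra. In the same way $\fL=\fL^-\oplus\fL^0\oplus\fL^+\oplus\C c$, where $\fL^0$ is free over $\C[\partial]$ on the $\alpha_a$.

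The map $\varpi$ sends $\fM^-,\fM^0,\fM^+$ bijectively onto $\fL^-,\fL^0,\fL^+$. Since $\fM$ generates $\bar V$, the ordered monomials in bases of these three spaces span $\bar V$. Their images form the basis \eqref{eq:PBW} of $\VL$. Hence $\varpi$ is injective.
\end{proof}

The same argument computes the size of $\fL$. Closely related results on Kac polynomials have been obtained through shuffle algebras and cohomological Hall algebras (see \cite{JN2,MW,DH}), and we make no claim of priority for the following corollary. It is not used below.

\begin{cor}
Let $\bd\ne0$, and let $A_\bd$ be the Kac polynomial of $J$ for the dimension vector $\bd$. Graded by conformal weight, the component of $\fL$ of degree $\sum_ad_a\alpha_a$ has Hilbert series $tA_\bd(t^{-1})/(1-t)$.
\end{cor}

\begin{proof}
Give $\hbar$ and the variables degree one. The wheel conditions are homogeneous, and $\hbar f\in\W_\bd$ implies $f\in\W_\bd$. The polynomial $\Pi_\nu$ is proportional to the lowest term of $\omega_\nu$, so it is invariant. The proof of Proposition \ref{prp:key} therefore filters $\W_\bd$ with successive quotients $\Pi_\nu\C[[x_S,\hbar]]^{\mathfrak S_\nu}$.

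By \eqref{eq:inW}, Proposition \ref{prp:key} and Theorem \ref{thm:flat}, evaluation on $\bar Z_\bd^+$ identifies the dual of the degree $\bd$ part of $\bar V^+$ with $\W_\bd/\hbar\W_\bd$. This stays true if each $\zeta_{ab}[u]$ is replaced by $u^{n_{ab}}$, which changes $\bar Z_\bd^+$ by a symmetric unit. A coefficient of degree $D$ then has weight $D+\sum_ad_a-\sum_{a<b}n_{ab}d_ad_b$.

Put $[\nu^a,\nu^b]=\sum_{r,s}\min(\nu^a_r,\nu^b_s)$, and let $k_{a,r}$ be the number of parts of $\nu^a$ equal to $r$. Computing the degree of $\Pi_\nu$, we find that $\bar V^+$ has the character
\[
\sum_\nu\frac{t^{\sum_a[\nu^a,\nu^a]-\sum_{a<b}n_{ab}[\nu^a,\nu^b]}}{\prod_{a,r}(1-t)(1-t^2)\cdots(1-t^{k_{a,r}})}\,\prod_az_a^{|\nu^a|}.
\]
Hua's formula (\cite{H}) states that this is the plethystic exponential of $\frac{t}{1-t}\sum_\bd A_\bd(t^{-1})z^\bd$. By \eqref{eq:PBW}, it is also the plethystic exponential of the character of $\fL^+$.
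\end{proof}

\section{Correspondence between representations of $\U_Q$ and $\VQ$}

In this section, we identify the equivariant $\phi$-coordinated quasi $\VQ$-modules. Loops in $J$ are allowed again.

\subsection{Equivariant $\phi$-coordinated quasi modules}
Throughout, $\phi(w,u)=we^u$, and the character of $\Gamma$ is its inclusion in $\C^\times$.

\begin{dfn}[\cite{Li3,Li4,JKLT1}]
Let $K$ be a nonlocal $\Gamma$-vertex algebra. An \emph{equivariant $\phi$-coordinated quasi $K$-module} is a module $W$ over the base ring with a linear map $Y_W\colon K\to\E(W)$. We require $Y_W(\vac,z)=1$ and $Y_W(\gamma\xi,z)=Y_W(\xi,\gamma^{-1}z)$. For all $\xi,\xi'$ we also require a $P\in\C_\Gamma[x]$ such that $P(w/z)Y_W(\xi,z)Y_W(\xi',w)$ is regular and becomes $P[u]Y_W(Y(\xi,u)\xi',w)$ at $z=we^u$.

In the $\hbar$-adic case, $W$ is topologically free, $Y_W$ takes values in $\E_\hbar(W)$, and the conditions are imposed modulo each $\hbar^n$.
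\end{dfn}

Call a set of fields \emph{$\Gamma$-compatible} if every product $A_1(z_1)\cdots A_k(z_k)$ of its elements becomes regular after multiplication by $\prod_{r<s}P(z_s/z_r)$ for some $P\in\C_\Gamma[x]$.

\begin{thm}[{\cite{Li3}, \cite[Theorem 3.11]{JKLT1}}]\label{thm:JKLT}
Let $U\subset\E(W)$ be $\Gamma$-compatible and stable under the action $A(z)\mapsto A(\gamma^{-1}z)$ of $\Gamma$. Then $U$ generates a nonlocal $\Gamma$-vertex algebra $\la U\ra_\phi\subset\E(W)$. This algebra is a $\Gamma$-compatible set, and its inclusion in $\E(W)$ makes $W$ an equivariant $\phi$-coordinated quasi module.
\end{thm}

\subsection{Transfer of relations}
Let $K$ be a nonlocal $\Gamma$-vertex algebra over $\C[\hbar]/(\hbar^n)$, and let $W$ be an equivariant $\phi$-coordinated quasi $K$-module. The first two lemmas are variants of results in \cite{Li3,JKLT1}, and we prove them in the form needed.

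For $T=\sum f\otimes\xi\otimes\xi'\in\mathcal K\otimes K\otimes K$, put
\begin{align*}
T_W(z,w)&=\sum f(w/z)Y_W(\xi,z)Y_W(\xi',w),& T_K(u)&=\sum f[u]Y(\xi,u)\xi',\\
T_K(u,v)&=\sum f[u-v]Y(\xi,u)Y(\xi',v),& T^\gamma&=\sum f(\gamma x)\otimes\gamma\xi\otimes\xi'.
\end{align*}
Then $T^\gamma_W(z,w)=T_W(\gamma^{-1}z,w)$. Whenever $P\in\C_\Gamma[x]$ makes $P(w/z)T_W(z,w)$ regular,
\begin{equation}\label{eq:assoc}
\big(P(w/z)T_W(z,w)\big)\big|_{z=we^u}=P[u]\,Y_W(T_K(u),w).
\end{equation}
Indeed, this holds for a suitable multiple of $P$, and the extra factor cancels. A special case is $Y_W(e^{u\partial}\xi,w)=Y_W(\xi,we^u)$.

\begin{lem}\label{lem:triple}
Let $P\in\C_\Gamma[x]$, and suppose that
\[
A(z_1,z_2,z_3)=\prod_{r<s}P(z_s/z_r)\cdot Y_W(\xi,z_1)Y_W(\xi',z_2)Y_W(\xi'',z_3)
\]
is regular. Then $A(we^u,we^v,w)=P[u-v]P[u]P[v]\,Y_W\big(Y(\xi,u)Y(\xi',v)\xi'',w\big)$.
\end{lem}

\begin{proof}
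We may replace $P$ by a multiple, and so assume that \eqref{eq:assoc} applies to the last two fields. Then
\[
A(z,we^v,w)=P(we^v/z)P(w/z)P[v]\,Y_W(\xi,z)Y_W(Y(\xi',v)\xi'',w).
\]
The coefficient of each power of $v$ is regular and has the form $T_W(z,w)$. Apply \eqref{eq:assoc} to it, with the polynomial $1$.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $T,\tilde T\in\mathcal K\otimes K\otimes K$.

\textup{(a)} Suppose that $T_K(u,v)=\tilde T_K(v,u)$, and that $T_K^\gamma(u)$ and $\tilde T_K^\gamma(u)$ lie in $K[[u]]$ for all $\gamma\in\Gamma$. Then $T_W(z,w)=\tilde T_W(w,z)$.

\textup{(b)} Suppose that $Y_W$ is injective with $\Gamma$-compatible image, and that $T_W(z,w)=\tilde T_W(w,z)$. Then $T_K(u,v)=\tilde T_K(v,u)$.
\end{lem}

\begin{proof}
(a) Choose $P\in\C_\Gamma[x]$ such that $A=P(w/z)T_W(z,w)$ is regular. By \eqref{eq:assoc},
\[
A(\gamma^{-1}we^u,w)=P(\gamma e^{-u})Y_W(T_K^\gamma(u),w)\qquad(\gamma\in\Gamma).
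\]
So $P(w/z)$ divides $A$, by \eqref{eq:div}. Hence $T_W$ is regular, and the same holds for $\tilde T_W$. Applying the hypothesis to $\vac$ gives $T_K(u)=e^{u\partial}\tilde T_K(-u)$. Therefore
\[
T_W(we^u,w)=Y_W(T_K(u),w)=Y_W(\tilde T_K(-u),we^u)=\tilde T_W(w,we^u).
\]

(b) The hypothesis shows that $T_W$ is regular. Let $\xi''\in K$, and put
\[
B=P(z_3/z_1)P(z_3/z_2)T_W(z_1,z_2)Y_W(\xi'',z_3).
\]
Choose $P\in\C_\Gamma[x]$ so that $P(z_2/z_1)B$ is regular. The coefficient in $B$ of each power of $z_3$ is regular. Multiplication by $P(z_2/z_1)$ shifts its lowest exponents of $z_1$ and $z_2$ by fixed amounts. So $B$ itself is regular. Clearing denominators and applying Lemma \ref{lem:triple}, we get
\[
P[u]^{-1}P[v]^{-1}B(we^u,we^v,w)=Y_W(T_K(u,v)\xi'',w).
\]
The same computation with $\tilde T$ gives $Y_W(\tilde T_K(v,u)\xi'',w)$. Since $Y_W$ is injective, the assertion follows.
\end{proof}

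\begin{lem}\label{lem:56}
Let $\psi_a,y_a^\pm\in K$ satisfy \textup{(V1)--(V4)} with $c=\ell$, and let their fields on $W$ satisfy \textup{(R1)--(R4)}. Then \textup{(R5)} and \textup{(R6)} hold if and only if \textup{(V5)} and \textup{(V6)} hold after $Y_W$ is applied.
\end{lem}

\begin{proof}
Put $G(s)=e^{s\psi_a^-(w)}e^{s\psi_a^+(w)}$. By (R1),
\[
\big(\psi_a(z)-s\mu_{aa}(w/z)\big)G(s)=\psi_a^-(z)G(s)+G(s)\psi_a^+(z).
\]
Coefficientwise in $s$, the right side is regular, and it equals $G'(s)$ at $z=w$. By \eqref{eq:assoc}, \eqref{eq:ode} and induction on the power of $s$, we obtain $Y_W(G_a(s),w)=G(s)$.

Let $f\in\C[x^{\pm1},(1-x)^{-1}]$, and let $A(z,w)$ be regular. The product of $A$ with the difference of the expansions of $f(w/z)$ in $w/z$ and in $z/w$ is
\[
\Res_u f[u]A(we^u,w)\delta(we^u/z).
\]
This is clear for Laurent polynomials and for $(1-x)^{-1}$, and it follows in general by differentiation. Apply it to $f=\theta_{aa}^{-1}$ and to the regular series in (R4). By \eqref{eq:assoc}, the left side of (R5) equals
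\[
\Res_uY_W(y_a^+[u]y_a^-,w)\,\delta(we^u/z).
\]
The right side of (R5) is the same expression with $y_a^+[u]y_a^-$ replaced by the right side of (V5). The series $(w\partial_w)^j\delta(w/z)$ are linearly independent over fields in $w$. This proves the assertion about (R5).

The assertion about (R6) follows from the identity $Y_W(Z^\pm_{aab}(u,v,0),w)=\mathcal Y^\pm_{aab}(we^u,we^v,w)$, which is a consequence of Lemma \ref{lem:triple}.
\end{proof}

\subsection{The main result}
Together with Theorems \ref{thm:qva} and \ref{thm:flat}, the next theorem proves Theorem \ref{thm:intro}.

\begin{thm}\label{thm:main}
Let $Q$, $(p_e)$ and $\ell$ be arbitrary. Every restricted $\U_Q$-module $W$ of level $\ell$ has a unique structure of equivariant $\phi$-coordinated quasi $\VQ$-module such that, in the notation \eqref{eq:change},
\[
Y_W(\psi_a,z)=\psi_i(z/t),\qquad Y_W(y_a^\pm,z)=y_i^\pm(z/t)\qquad(a=(i,t)\in J).
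\]
This assignment is an isomorphism of categories.
\end{thm}

\begin{proof}
Let $W$ be restricted of level $\ell$. By Proposition \ref{prp:R}, the fields $\psi_a(z),y_a^\pm(z)$ on $W/\hbar^nW$ form a $\Gamma$-stable set. By (R1)--(R4), they can be interchanged after multiplication by elements of $\C_\Gamma[w/z]$. So this set is $\Gamma$-compatible. Let $K_n$ be the algebra over $\C[\hbar]/(\hbar^n)$ that it generates by Theorem \ref{thm:JKLT}.

By Lemma \ref{lem:transfer}(b), the generators of $K_n$ satisfy (V1)--(V4). By Lemma \ref{lem:56}, they satisfy (V5) and (V6). We obtain homomorphisms $F_n(\ell)\to K_n\subset\E(W/\hbar^nW)$. They commute with $\Gamma$ and are compatible as $n$ varies, since this is so on generators. By Proposition \ref{prp:univ}(c), they come from a map $Y_W\colon\VQ\to\E_\hbar(W)$. This is the required structure.

Conversely, let $W$ be an equivariant $\phi$-coordinated quasi $\VQ$-module, and work modulo $\hbar^n$. Each of (V1)--(V4) has the form $T_K(u,v)=\tilde T_K(v,u)$. Applying it to $\vac$ shows that $T_K(u)$ and $\tilde T_K(u)$ are power series. By \eqref{eq:shift}, $T^\gamma$ and $\tilde T^\gamma$ are again sides of relations in this list. So Lemma \ref{lem:transfer}(a) gives (R1)--(R4), and Lemma \ref{lem:56} gives (R5) and (R6). Equivariance gives \eqref{eq:equiv}. By Proposition \ref{prp:R}, $W$ is a restricted $\U_Q$-module of level $\ell$.

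Modulo each $\hbar^n$, the algebra $\VQ$ is generated by the $\psi_a$ and $y_a^\pm$. By \eqref{eq:assoc}, a module structure is therefore determined by their fields, and a map intertwining these fields intertwines all fields. Hence the two constructions are mutually inverse on objects and on morphisms.
\end{proof}

\begin{cor}\label{cor:glN}
Let $\U_Q$ be quantum toroidal $\mathfrak{gl}_N$ as in Example \ref{exa:cyclic}, with $N\geq1$, and let $\ell\in\C$.

\textup{(a)} If $p$ is not a root of unity, the classical limit of $\VQ$ is $V_{\widehat{\mathfrak{sl}}_\infty}(\ell,0)$.

\textup{(b)} If $p^N$ has finite order $M$ and $NM\ge2$, the classical limit is the level $\ell$ vacuum vertex algebra of the universal central extension of $\mathfrak{sl}_{NM}\otimes\C[s^{\pm1},t^{\pm1}]$.

\textup{(c)} If $N\ge3$ and $p$ is not a root of unity, then $\VQ$ is isomorphic, as an $\hbar$-adic nonlocal $\Z$-vertex algebra, to the algebra $V'=V_{\widehat{\mathfrak{sl}}_\infty,\hbar}(\ell,0)$ of \cite{CHKT}. The map \eqref{eq:surj} is an isomorphism.
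\end{cor}

In (c) we read the definition of $V'$ with three misprints corrected, in agreement with the computations of \cite[Section 4]{CHKT}. The delta function in the relation between the Cartan currents is $z_1^{-1}\delta(z_2/z_1)$. The last term of $\tau_{ij}^{1,\pm}(z)$ is $-a_{i,j}z^{-1}$. The two terms of the second generator of the ideal $R_\ell$ are joined by a minus sign.

\begin{proof}
If $J$ is the line, the weight one subspace of $V_\Lambda$ is $\mathfrak{sl}_\infty$, with Chevalley generators $e^{\pm\alpha_a}$ (\cite{FK}). So $\fL=\C[\partial]\mathfrak{sl}_\infty\oplus\C c$. If $J$ is a cycle with $NM\ge2$ vertices, the vertex construction of \cite{MRY} identifies the coefficient Lie algebra of $\fL$ with the toroidal Lie algebra in (b). Thus (a) and (b) follow from Theorem \ref{thm:flat}.

For (c), identify $J$ with $\Z$, and put $F(z)=(q^z-q^{-z})/z$. Define $h_a\in\VQ$ by $\kappa\psi_a=q^{-\ell\partial}F(\partial)h_a$. For $a,b\in\Z$, let $n$ and $m$ be the entries of the matrices $B$ and $M$ of \cite[Section 2.1]{CHKT} at the residues of $a,b$ modulo $N$. With $X=p^{a-b-m}e^{-u}$ we have $g_{ab}[u]=(q^n-X)/(1-q^nX)$. Hence
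\begin{align*}
\kappa\lambda_{ab}[u]&=F(\partial_u)[n]_{q^{\partial_u}}\frac{1+X}{2-2X},\\
\kappa^2\mu_{ab}[u]&=F(\partial_u)^2[n]_{q^{\partial_u}}[\ell]_{q^{\partial_u}}q^{\ell\partial_u}\frac{X}{(1-X)^2},
\end{align*}
where $[n]_y=(y^n-y^{-n})/(y-y^{-1})$. So (V1)--(V4), written in terms of $h_a$ and $y_a^\pm$, are the defining relations of the category $\mathcal M_\tau$ of \cite{CHKT}. By \cite[Proposition 3.11]{CHKT}, the algebra $F_\tau(A,\ell)$ is universal for these relations, so it maps to $\VQ$.

We check that this map kills the generators of $R_\ell$. We have $e^{-\kappa^2\mu_a^0}=F(1+\ell)/F(1-\ell)$. So $G_a(-\kappa)$ is the element $E(h_a)$ of \cite{CHKT}, and (V5) kills the first two families of generators. If $|a-b|>1$, then $(y_a^\pm)_0y_b^\pm=0$ by (V3). If $|a-b|=1$, then \eqref{eq:local} gives, for an invertible power series $f$,
\[
\big((y_a^\pm)_0\big)^2y_b^\pm=\Res_{u_1}\Res_{u_2}
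\frac{(u_1-u_2)f(u_1,u_2)Z^\pm_{aab}(u_1,u_2,0)}{(u_1-u_2-2\hbar)(u_1+\hbar)(u_2+\hbar)}
=f(\hbar,-\hbar)Z^\pm_{aab}(\hbar,-\hbar,0),
\]
and this is zero by (V6).

We obtain a $\Z$-equivariant homomorphism $V'\to\VQ$. By (a), the composite
\[
V_{\widehat{\mathfrak{sl}}_\infty}(\ell,0)\longrightarrow V'/\hbar V'\longrightarrow\VQ/\hbar\VQ
\]
is an isomorphism. The first arrow is \eqref{eq:surj}, which is surjective by \cite[Proposition 3.13]{CHKT}. So both arrows are isomorphisms. Since $V'$ and $\VQ$ are topologically free, $V'\to\VQ$ is an isomorphism as well.
\end{proof}

\end{document}
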